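\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\W{\mathcal{A}}
\def\d{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\p{\partial}
\def\irN{\int_{\R^N}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\ap}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Ent}{Ent}

\title[Heterogeneous nonlocal diffusion problems]{Equilibria and
  asymptotic profiles for heterogeneous nonlocal diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the nonlocal diffusion equation
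  \[
    \p_t u(t,x)=\irN J_y(x-y)\,u(t,y)\d y-u(t,x),
  \]
  where the jump distribution $J_y$ is selected from a given family in
  an arbitrary measurable way. We find a necessary and sufficient
  condition on the family for all these equations to have an
  equilibrium bounded between two positive constants. It is a Wiener
  algebra condition on the quotients of the symbols $1-\hat J$, and
  requires neither symmetry nor moments. It shows that the dispersal
  model of Cort\'azar, Coville, Elgueta and Mart\'inez has such an
  equilibrium in every dimension when its kernel has mean zero and
  finite variance, and that neither assumption can be dropped. This
  solves a problem stated by Ca\~nizo and Molino. In the diffusive
  case we also obtain the optimal decay and the asymptotic profile of
  solutions in all $L^p$ norms, without periodicity, ergodicity or
  regularity of the medium.
\end{abstract}

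\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the long-time behaviour of a population whose way
of moving changes from place to place. The basic example is the
dispersal model introduced in \cite{CCEM},
\begin{equation}
  \label{eq:dispersal}
  \p_t u(t,x)=\irN J\left(\frac{x-y}{g(y)}\right)
  \frac{u(t,y)}{g(y)^N}\d y-u(t,x),
\end{equation}
in which $J$ is a probability density and $g(y)$ is the typical length
of a jump that starts at $y$. More generally, we let the whole jump
distribution depend on the starting point:
\begin{equation}
  \label{eq:main}
  \p_t u=Lu,\qquad Lu(x):=\irN J_y(x-y)\,u(y)\d y-u(x),
  \qquad u(0)=u_0.
\end{equation}
Every linear mass-conserving jump equation with unit jump rate has
this form. An \emph{equilibrium} is a solution of $L\rho=0$, and we
call it \emph{uniform} if
\begin{equation}
  \label{eq:uniform}
  1/m\leq\rho\leq m\quad\text{on $\R^N$, for some $m\geq1$.}
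\end{equation}

Ca\~nizo and Molino \cite{CM} proved a nonlocal Nash inequality and
deduced that the $L^p$ norms of $u$, $2\leq p<\infty$, decay as for
the heat equation, \emph{provided that a uniform equilibrium
  exists}. The kernel in \eqref{eq:main} is not symmetric and in
general does not satisfy detailed balance, so there is no formula for
$\rho$, and this proviso is the main obstacle to applying their
theorem. For \eqref{eq:dispersal} it was verified in \cite{CCEM} when
$N=1$. The case $N>1$ is stated as an open problem in
\cite[Remark 4.4]{CM}.

Local equations indicate what to expect. The equation
$\p_tu=\Delta(au)$ has the equilibrium $1/a$, however rough the
coefficient $a$ is. On the other hand, a uniformly parabolic equation
$\p_tu=\sum\p_{ij}(a_{ij}u)$ in dimension $N\geq2$ may have no uniform
equilibrium \cite{GS,Bauman}. Some kinds of heterogeneity are thus
harmless, while others pile up the population without bound. In the
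harmless example the operator has a constant coefficient operator as a
left factor. We show that a factorisation of this kind is exactly what
is needed for \eqref{eq:main}, and that \eqref{eq:dispersal} has one.

\medskip\noindent
\textbf{Main results.} Let $\F$ be a nonempty set of probability
densities on $\R^N$, with the $L^1$ distance. Our standing assumption
is the following.

\begin{hypothesis}
  \label{hyp}
  There are $r,R>0$ and a bounded, radially nonincreasing function
  $H\in L^1(\R^N)$ such that $r\one_{B_R}\leq J\leq H$ for all
  $J\in\F$.
\end{hypothesis}

An \emph{environment} is a measurable map $y\mapsto J_y$ from $\R^N$
to $\F$. A \emph{random checkerboard} is an environment which is
constant on each \emph{unit cube} $j+[0,1)^N$, $j\in\Z^N$, the values
being independent and having a common law whose support is $\F$. We
write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\d x$ and
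$\psi_J:=1-\hat J$. We fix a reference kernel $J_*\in\F$ and
abbreviate the subscript $J_*$ to $*$.

We say that $\F$ satisfies \emph{condition} (W) if there are functions
$k_J$ and $\kappa\in L^1(\R^N)$ such that
\begin{gather}
  \tag{W1}\label{W1}
  \psi_J=(1+\hat k_J)\,\psi_*\quad\text{and}\quad|k_J|\leq\kappa
  \qquad\text{for all $J\in\F$},\\
  \tag{W2}\label{W2}
  \inf_{J\in\F}c_J>0,\qquad\text{where }\
  c_J:=1+\irN k_J=\lim_{\xi\to0}\frac{\psi_J(\xi)}{\psi_*(\xi)}.
\end{gather}
Given an environment we then set $c(y):=c_{J_y}$. Averages at scale
$\ell$ are taken with the probability density $\eta_\ell$ proportional
to $(1-|x|/\ell)_+$.

\begin{theorem}[Criterion for uniform equilibria]
  \label{thm:criterion}
  Assume Hypothesis \ref{hyp}. Every environment has a uniform
  equilibrium if and only if {\rm(W)} holds. More precisely:
  \begin{enumerate}[\rm(i)]
  \item If {\rm(W)} holds, every environment has an equilibrium $\rho$
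    satisfying \eqref{eq:uniform}, with $m$ independent of the
    environment, and
    \begin{equation}
      \label{eq:normalisation}
      \lim_{\ell\to\infty}\|\eta_\ell*(c\rho)-1\|_\infty=0.
    \end{equation}
    All bounded equilibria are multiples of $\rho$.
  \item If {\rm(W)} fails, a random checkerboard almost surely has no
    uniform equilibrium.
  \end{enumerate}
\end{theorem}

In particular (W) does not depend on the choice of $J_*$. Slightly
more than two moments reduce it to linear algebra. Put
$b_J:=\int zJ(z)\d z$ and $\Sigma_J:=\int z\otimes z\,J(z)\d z$.

\begin{theorem}
  \label{thm:moments}
  Assume Hypothesis \ref{hyp} with
  $\int|z|^2\log(2+|z|)H(z)\d z<\infty$. Then {\rm(W)} holds if and
  only if there are numbers $c_J$ with $\inf_Jc_J>0$ such that, for
  all $J\in\F$,
  \begin{equation}
    \label{eq:moments}
    b_J=c_Jb_*,\qquad
    \Sigma_J\xi\cdot\xi=c_J\,\Sigma_*\xi\cdot\xi
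    \quad\text{whenever $\xi\cdot b_*=0$.}
  \end{equation}
\end{theorem}

For kernels with mean zero this says that the covariance matrices are
proportional. Apart from this, the kernels may have unrelated
shapes. For the dispersal model the logarithm is not needed, and we
obtain the following answer to the question in \cite{CM}.

\begin{theorem}[The dispersal model]
  \label{thm:dispersal}
  Let $N\geq1$, $M>1$, and let $J$ be a probability density such that
  $\{J\}$ satisfies Hypothesis \ref{hyp}. Equation
  \eqref{eq:dispersal} has a uniform equilibrium, with $m=m(J,M)$, for
  every measurable $g\colon\R^N\to[1/M,M]$ in each of these cases:
  \begin{enumerate}[\rm(a)]
  \item $J$ has mean zero and finite second moment;
  \item $J$ is even and
    $J(z)=a|z|^{-N-\gamma}+O(|z|^{-N-\gamma-\delta})$ at infinity,
    where $a,\delta>0$ and $0<\gamma<2$;
  \item $N=1$, and $J$ has finite first moment and nonzero mean.
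  \end{enumerate}
  Indeed, the family of dilations $s^{-N}J(\cdot/s)$,
  $1/M\leq s\leq M$, satisfies {\rm(W)}. In contrast, there is a
  smooth $g\colon\R^N\to[1/M,M]$ with no uniform equilibrium
  \begin{enumerate}[\rm(a)]
    \setcounter{enumi}{3}
  \item whenever $N\geq2$ and $J$ has finite second moment and nonzero
    mean;
  \item in any dimension, for a certain smooth, radially decreasing
    $J$ which has finite moments of every order less than $2$.
  \end{enumerate}
\end{theorem}

We turn to the evolution problem. The first part of the next result
follows from Theorem \ref{thm:criterion} by the method of \cite{CM}
and a duality argument. The second part shows that the restriction on
the covariances is forced by the decay itself.

\begin{theorem}
  \label{thm:decay}
  Assume Hypothesis \ref{hyp}.
  \begin{enumerate}[\rm(i)]
  \item If {\rm(W)} holds there is a constant $C$ such that, for every
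    environment, $1\leq p\leq\infty$ and $u_0\in L^1\cap L^p$,
    \[
      \|u(t)\|_p\leq e^{-t}\|u_0\|_p
      +C(1+t)^{-\frac N2(1-\frac1p)}\|u_0\|_1,\qquad t\geq0.
    \]
  \item Suppose that $\int|z|^2H<\infty$ and $b_J=0$ for all
    $J\in\F$. If $\|u(t)\|_\infty=O(t^{-N/2})$ for every environment
    and every $u_0\in L^1\cap L^\infty$, then the matrices $\Sigma_J$
    are all proportional.
  \end{enumerate}
\end{theorem}

So for kernels with mean zero, under the assumption of Theorem
\ref{thm:moments}, three properties are equivalent: uniform equilibria
in all environments, heat-like decay in $L^\infty$ in all
environments, and proportionality of the covariances.

When they hold we can also identify the first term in the asymptotics
of $u$. Let $\Delta_*:=\frac12\sum(\Sigma_*)_{ij}\p_{ij}$, let $\rho$
be normalised by \eqref{eq:normalisation}, and consider the local
equation
\begin{equation}
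  \label{eq:local}
  \p_tw=\Delta_*(w/\rho),\qquad w(0)=u_0.
\end{equation}
Its solution is $w(t,x)=\rho(x)\int q_t(x,y)u_0(y)\d y$, where the
kernel $q_t$ satisfies two-sided Gaussian bounds (see
\eqref{eq:gauss}). The error will be measured by
\[
  \omega(\delta):=\irN\big(\kappa(z)+|z|^2J_*(z)\big)
  \min\{1,\delta(1+|z|)\}\d z,
\]
which tends to $0$ as $\delta\to0$.

\begin{theorem}[Asymptotic profile]
  \label{thm:profile}
  Assume Hypothesis \ref{hyp} and {\rm(W)}, with $\int|z|^2H<\infty$
  and $b_J=0$ for all $J\in\F$. There are a constant $C$ and a
  function $\epsilon(t)\to0$ as $t\to\infty$, both independent of the
  environment, such that the solutions of \eqref{eq:main} and
  \eqref{eq:local} satisfy, for $t\geq1$,
  \begin{align}
    \label{eq:L2}
    \|u(t)-w(t)\|_2&\leq C\,\omega(t^{-1/2})\,\|u_0\|_2,\\
    \label{eq:LLT}
    \|u(t)-e^{-t}u_0-w(t)\|_\infty&\leq\epsilon(t)\,t^{-N/2}\,\|u_0\|_1.
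  \end{align}
  Moreover, for $1\leq p\leq\infty$ and $u_0\in L^1\cap L^p$,
  \begin{equation}
    \label{eq:profile}
    \lim_{t\to\infty}t^{\frac N2(1-\frac1p)}
    \Big\|u(t)-\Big(\irN u_0\Big)\,\rho\,q_t(\cdot,0)\Big\|_p=0.
  \end{equation}
\end{theorem}

In this setting the rate in Theorem \ref{thm:decay} is therefore
attained by all data with nonzero mass. Since the environment is
arbitrary, the profile need not be self-similar. It becomes so, up to
the factor $\rho$, when $\rho$ has a mean value.

\begin{corollary}
  \label{cor:gaussian}
  In the setting of Theorem \ref{thm:profile}, suppose that
  $\rho(\ell\,\cdot)$ converges weakly-$*$ in $L^\infty$ to a constant
  $\bar\rho$ as $\ell\to\infty$. Then $q_t(\cdot,0)$ can be replaced
  in \eqref{eq:profile} by $\bar\rho^{-1}\Gamma_{t/\bar\rho}$, where
  $\Gamma_t$ is the heat kernel of $\Delta_*$. This applies almost
  surely, with deterministic $\bar\rho$, to any random environment
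  which is stationary and ergodic under the translations of $\R^N$ or
  $\Z^N$.
\end{corollary}

\medskip\noindent
\textbf{Heat equation scaling.} Suppose that all jumps are shortened
by a factor $\eps$ and occur at rate $\eps^{-2}$. A change of
variables gives \eqref{eq:main} in the environment
$y\mapsto J_{\eps y}$. Hence the bounds \eqref{eq:uniform} are uniform
in $\eps$, and the error in \eqref{eq:L2} becomes
$C\omega(\eps/\sqrt t)$. For the even, compactly supported kernels of
the original dispersal model this is at most $C\eps/\sqrt t$ (Remark
\ref{rem:rate}), even if $g$ oscillates at scale $\eps$ or below.

\medskip\noindent
\textbf{Comparison to results in the literature.} Convolution
equations can be treated by the Fourier transform \cite{CCR}, and
symmetric kernels, for which $\rho=1$, by energy methods
\cite{IR,CM}. Non-symmetric operators with periodic coefficients were
homogenised in \cite{PZ}; there the stationary problem is posed on a
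torus. The modelling of heterogeneous jumps and their local limits are
discussed in \cite{AGKPS}. Equation \eqref{eq:dispersal} on the line
is studied in \cite{CCEM} and, for unbounded $g$, in
\cite{CEGM15,CEGM16}. In any dimension Coville \cite{Coville} proved a
Harnack inequality on compact sets and constructed a positive
equilibrium for compactly supported $J$. His constants depend on the
compact set, so they do not give \eqref{eq:uniform}.

There is also a large theory of equations in non-divergence form and
of balanced random walks, which bounds the heat kernel \emph{in terms
  of} the equilibrium \cite{Bauman,Escauriaza,Mustapha}. For random
media it gives local limit theorems \cite{DG} and moment bounds on the
equilibrium, which in general has no deterministic bounds
\cite{GT}. It is well known that a suitable choice of covariances can
concentrate a martingale \cite{GS,GPZ}, and Theorem
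\ref{thm:decay}(ii) is a version of this phenomenon.

To our knowledge the following points are new:
\begin{enumerate}
\item an exact criterion for uniform equilibria, which covers kernels
  with drift or heavy tails, and its explicit form \eqref{eq:moments};
\item the existence of uniform equilibria for \eqref{eq:dispersal}
  when $N\geq2$, and the counterexamples that delimit it;
\item the asymptotic profile in arbitrary measurable environments.
\end{enumerate}

We borrow several ideas. The bounds in \cite{CCEM} come from a first
integral of the stationary equation on the line, and Lemma
\ref{lem:first-integral} is our substitute for it. Passing from an
inequality between convolution operators in $L^1$ or $L^\infty$ to a
statement on the quotient of their symbols goes back to de Leeuw and
Mirkil \cite{LM}; see also Ornstein \cite{Ornstein}. In Section
\ref{sec:energy} we use the inequality of \cite{CM}, Nash's entropy
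method for moment bounds \cite{Nash}, and an $H^{-1}$ estimate in the
spirit of the duality lemma of Pierre and Schmitt \cite{PS}.

Section \ref{sec:equilibria} contains the proof of Theorem
\ref{thm:criterion}, and Section \ref{sec:energy} those of Theorems
\ref{thm:decay} and \ref{thm:profile}. In Section
\ref{sec:applications} we test condition (W) on concrete families,
which gives Theorems \ref{thm:moments} and \ref{thm:dispersal}, and we
prove Corollary \ref{cor:gaussian}.

\section{Equilibria and \texorpdfstring{$L^1$}{L1} inequalities for
  nonlocal diffusion operators}
\label{sec:equilibria}

Hypothesis \ref{hyp} is in force from now on. Constants $C$ never
depend on the environment, and pointwise statements about measurable
functions hold almost everywhere. We write $\Lambda_Ju:=J*u-u$ and
denote transposes by a prime, so that
\[
  \Lambda_J'\phi(y)=\irN J(z)\big(\phi(y+z)-\phi(y)\big)\d z,
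  \qquad L'\phi(y)=\Lambda'_{J_y}\phi(y).
\]
Since $J_y\leq H$, both $L$ and $L'$ are bounded on every $L^p$. The
semigroup $e^{tL}$ preserves sign and mass. The suprema of $H$ over
the unit cubes are summable, and therefore
\begin{equation}
  \label{eq:H}
  \|H*u\|_\infty\leq C(\ell,H)\,\|\eta_\ell*u\|_\infty
  \qquad\text{for $u\geq0$, $\ell>0$.}
\end{equation}
Note also that $\operatorname{Re}\psi_J(\xi)>0$ for $\xi\neq0$.

Let $\W$ be the algebra of Fourier transforms of $L^1$ functions, with
norm $\|\hat f\|_\W=\|f\|_1$. We use Wiener's lemma \cite{RS}: a
function in $\mathbb C+\W$ without zeros in $\R^N\cup\{\infty\}$ is
invertible in $\mathbb C+\W$; and if $F\in\W$, $F(0)\neq0$, then $1/F$
agrees near $0$ with an element of $\W$. We also use the Choquet--Deny
theorem \cite{CD}, by which bounded solutions of $\Lambda_*v=0$ are
constant. A \emph{cutoff} is a real Schwartz function $\chi$ such that
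$\hat\chi$ has compact support and equals $1$ near $0$.

We say that environments $(J^n_y)$ \emph{converge} to $(J_y)$ if
$\int_B\|J^n_y-J_y\|_1\d y\to0$ for every ball $B$.

\begin{lemma}
  \label{lem:stability}
  Suppose that $(J^n_y)$ converges to $(J_y)$, and let $L_n,L$ be the
  corresponding operators. Then $e^{tL_n}\to e^{tL}$ strongly in
  $L^1$. If $L_n\rho_n=0$ and $\rho_n\to\rho$ weakly-$*$ in
  $L^\infty$, then $L\rho=0$.
\end{lemma}

\begin{proof}
  We have $\|L_nu-Lu\|_1\leq\int\|J^n_y-J_y\|_1|u(y)|\d y\to0$ and
  $\|L_n\|_{1\to1}\leq2$, which gives the first claim. For
  $\phi\in C_c(\R^N)$,
  \[
    |L_n'\phi-L'\phi|(y)\leq
    \min\big\{\|\phi\|_\infty\|J^n_y-J_y\|_1,\ H*|\phi|(y)\big\}.
  \]
  So $L_n'\phi\to L'\phi$ in $L^1$, and we can pass to the limit in
  $\int\rho_nL_n'\phi=0$.
\end{proof}

\subsection{Sufficiency of the condition}

Assume \eqref{W1}. The functions $k_J$ are real, because
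$\hat k_J(-\xi)=\overline{\hat k_J(\xi)}$. They are dominated by
$\kappa$, and $\hat k_J(\xi)$ is continuous in $J$ for $\xi\neq0$, so
$J\mapsto k_J$ is weakly continuous in $L^1$. Hence $c_J$ is
continuous in $J$, and $k_{J_y}(z)$ has a jointly measurable
version. Define
\[
  Tu(x):=u(x)+\irN k_{J_y}(x-y)\,u(y)\d y.
\]
This operator is bounded on every $L^p$. Condition \eqref{W1} says
that $J=J_*+J_**k_J-k_J$, so Fubini's theorem gives the factorisation
\begin{equation}
  \label{eq:factor}
  L=\Lambda_*T.
\end{equation}
The kernel of $T$ has no sign. However, after averaging at a large
scale $T$ is close to multiplication by $c$.

\begin{lemma}
  \label{lem:first-integral}
  Assume \eqref{W1} and let $u\geq0$ be a bounded equilibrium. Then
  $Tu$ is a constant $\beta$, and for all $\ell>0$
  \begin{equation}
    \label{eq:average}
    \|\eta_\ell*(cu)-\beta\|_\infty\leq\alpha(\ell)\,\|\eta_\ell*u\|_\infty,
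  \end{equation}
  where $\alpha(\ell):=C_N\int\kappa(z)\min\{1,|z|/\ell\}\d z$ tends
  to $0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
  The first claim follows from \eqref{eq:factor} and the Choquet--Deny
  theorem. Convolving $Tu=\beta$ with $\eta_\ell$ we find
  \[
    \beta-\eta_\ell*(cu)(x)=\iint k_{J_y}(z)
    \big(\eta_\ell(x-y-z)-\eta_\ell(x-y)\big)u(y)\d y\d z.
  \]
  The bracket is bounded by $C\ell^{-N}\min\{1,|z|/\ell\}$ and
  vanishes unless $y$ lies in $B(x,\ell)\cup B(x-z,\ell)$. Covering
  these two balls by balls of radius $\ell/2$, we see that the
  integral of $u$ over them is at most
  $C\ell^N\|\eta_\ell*u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(i)]
  \textbf{Step 1: a priori bounds.} Let $c_0:=\inf c_J>0$ and
  $c_1:=\sup c_J\leq1+\|\kappa\|_1$, and fix $\ell$ with
  $\alpha(\ell)\leq c_0/4$. Let $u\geq0$ be a bounded equilibrium,
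  $\beta=Tu$ and $U:=\|\eta_\ell*u\|_\infty$. By \eqref{eq:average},
  $c_0U\leq\beta+c_0U/4$. Using \eqref{eq:average} once more,
  \[
    U\leq\frac{4\beta}{3c_0},\qquad
    c_1\,\eta_\ell*u\geq\beta-\frac{c_0U}4\geq\frac{2\beta}3.
  \]
  The equation gives $u\leq H*u$, which is at most $CU$ by
  \eqref{eq:H}. It also gives $u\geq(r\one_{B_R})^{*n}*u$ for every
  $n$. If $n\geq2$ and $nR>\ell$, this convolution power is continuous
  and positive on $\overline{B_\ell}$, so $u\geq\eta_\ell*u/C$. Thus,
  with $m$ independent of the environment,
  \begin{equation}
    \label{eq:apriori}
    \beta/m\leq u\leq m\beta.
  \end{equation}

  \textbf{Step 2: existence.} Suppose first that the environment is
  periodic. Then $L+I$ maps the set of nonnegative periodic functions
  of mean $1$ into itself, and by \eqref{eq:H} the image is bounded in
  $L^\infty$. Any weak-$*$ limit point of $n^{-1}\sum_{i=1}^n(L+I)^i1$
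  is a bounded nonnegative equilibrium of mean $1$. By
  \eqref{eq:apriori} a multiple of it satisfies
  \eqref{eq:uniform}. A general environment is the limit of the
  periodic extensions of its restrictions to $[-n,n)^N$, so it has a
  uniform equilibrium $\rho$ by Lemma \ref{lem:stability}. We
  normalise it by
  \begin{equation}
    \label{eq:Trho}
    T\rho=1.
  \end{equation}
  Now \eqref{eq:apriori} and \eqref{eq:average} give
  \eqref{eq:uniform} and \eqref{eq:normalisation}.

  \textbf{Step 3: uniqueness.} If $u$ is a real bounded equilibrium
  and $s$ is the essential infimum of $u/\rho$, then $u-s\rho$ is a
  nonnegative bounded equilibrium with essential infimum $0$. By
  \eqref{eq:apriori} it vanishes.
\end{proof}

\subsection{Necessity of the condition}

We first observe that \eqref{W1} only concerns low frequencies.

\begin{lemma}
  \label{lem:local}
  Let $\chi$ be a cutoff. Suppose that
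  $\hat\chi\psi_J/\psi_*=\hat v_J$ on $\R^N\setminus\{0\}$, where
  $|v_J|\leq v\in L^1$ for all $J\in\F$. Then \eqref{W1} holds, and
  $c_J=\int v_J$.
\end{lemma}

\begin{proof}
  Take $0\leq\theta\in C_c^\infty$ with $\theta(0)>0$, supported where
  $\hat\chi=1$. By Wiener's lemma
  $(1-\hat\chi)/\psi_*=(1-\hat\chi)/(\psi_*+\theta)$ is the Fourier
  transform of a finite measure $\nu$. Then
  $k_J:=v_J-\chi+(J_*-J)*\nu$ satisfies \eqref{W1} with
  \begin{equation}
    \label{eq:kappa}
    \kappa=v+|\chi|+H*|\nu|.\qedhere
  \end{equation}
\end{proof}

The main step is to turn the existence of equilibria into a functional
inequality. We do this by adapting the environment to a given test
function.

\begin{lemma}[$L^1$ inequality]
  \label{lem:L1}
  Suppose that every environment which is constant on the unit cubes
  has an equilibrium satisfying \eqref{eq:uniform}, with the same
  $m$. Then there is $\eps>0$ such that
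  \begin{equation}
    \label{eq:L1}
    \Big\|\sup_{J\in\F}|\Lambda_J\phi|\Big\|_1
    \leq(2+4m^2)\,\|\Lambda_*\phi\|_1
  \end{equation}
  for all real $\phi\in L^1$ with $\hat\phi$ supported in $B_\eps$.
\end{lemma}

\begin{proof}
  By reflection it is enough to prove \eqref{eq:L1} for the
  transposes. Put
  \[
    v_J:=\Lambda_J'\phi,\qquad v^+:=\sup_Jv_J,\qquad v^-:=\inf_Jv_J,
    \qquad v:=\sup_J|v_J|.
  \]
  The $v_J$ are continuous, and $v\leq|\phi|+H*|\phi|$ is
  integrable. Let $\chi$ be a cutoff with $\hat\chi=1$ on $B_1$, and
  $\chi_\eps:=\eps^N\chi(\eps\,\cdot)$ with $\eps\leq1$. Since
  $v_J=v_J*\chi_\eps$, for $y,y'$ in the same unit cube we have
  \[
    |v_J(y)-v_J(y')|\leq v*\zeta(y),\qquad
    \zeta(x):=\sup_{|z|\leq\sqrt N}|\chi_\eps(x+z)-\chi_\eps(x)|,
  \]
  and $\|\zeta\|_1\leq C_N\eps$. For each unit cube $Q$, with centre
  $y_Q$, take $\delta_Q>0$ and $J_Q\in\F$ with
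  $v_{J_Q}(y_Q)\geq v^+(y_Q)-\delta_Q$. In the environment equal to
  $J_Q$ on $Q$,
  \[
    L'\phi\geq v^+-2\,v*\zeta-\delta_Q\qquad\text{on $Q$.}
  \]
  Let $\rho$ be its equilibrium. As $v^+\geq v_*$,
  \[
    0=\irN\rho\,L'\phi\geq\frac1m\|v^+-v_*\|_1
    -m\Big(\|v_*\|_1+2C_N\eps\|v\|_1+\sum_Q\delta_Q\Big).
  \]
  The last sum is as small as we wish, so
  $\|v^+-v_*\|_1\leq m^2(\|v_*\|_1+2C_N\eps\|v\|_1)$. Replacing $\phi$
  by $-\phi$ gives the same bound for $\|v_*-v^-\|_1$. Since
  $v\leq|v_*|+v^+-v^-$,
  \[
    \|v\|_1\leq(1+2m^2)\|v_*\|_1+4C_Nm^2\eps\|v\|_1.
  \]
  We conclude by choosing $\eps$ with $4C_Nm^2\eps\leq1/2$.
\end{proof}

Call an environment \emph{rich} if every environment that is constant
on the unit cubes is a limit of its translates. A random checkerboard
is almost surely rich. Indeed, by independence, each finite pattern of
kernels from a countable dense subset of $\F$ almost surely appears
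somewhere, to any prescribed accuracy.

\begin{proof}[Proof of Theorem \ref{thm:criterion}(ii)]
  We prove that \emph{if one rich environment has a uniform
    equilibrium, then} (W) \emph{holds}. By Lemma \ref{lem:stability}
  the assumption of Lemma \ref{lem:L1} is satisfied for some $m$. Let
  $\chi$ be a cutoff with $\hat\chi$ supported in $B_\eps$, and for
  $\lambda>0$ set
  \[
    \phi_\lambda:=(\lambda-\Lambda_*)^{-1}\chi
    =\sum_{n\geq0}(1+\lambda)^{-n-1}J_*^{*n}*\chi.
  \]
  Then $\lambda\|\phi_\lambda\|_1\leq\|\chi\|_1$, so
  $\|\Lambda_*\phi_\lambda\|_1\leq2\|\chi\|_1$. By \eqref{eq:L1} the
  functions $v_{J,\lambda}:=-\Lambda_J\phi_\lambda$ satisfy
  $\|\sup_J|v_{J,\lambda}|\|_1\leq C$. Their Fourier transforms
  $\hat\chi\psi_J/(\lambda+\psi_*)$ are thus uniformly bounded, and
  they are supported in $B_\eps$. By dominated convergence,
  $v_{J,\lambda}$ converges uniformly as $\lambda\to0$ to a function
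  $v_J$ with $\hat v_J=\hat\chi\psi_J/\psi_*$. Fatou's lemma gives
  $\sup_J|v_J|\in L^1$, and Lemma \ref{lem:local} gives \eqref{W1}.

  To prove \eqref{W2}, fix $J$ and take the environment equal to $J_*$
  for $y_1<0$ and to $J$ for $y_1\geq0$. It has an equilibrium $\rho$
  satisfying \eqref{eq:uniform}. Evaluating \eqref{eq:average} at
  $-\ell e_1$ and at $\ell e_1$, and using $c_*=1$, we obtain
  \[
    c_J\,(\eta_\ell*\rho)(\ell e_1)\geq
    (\eta_\ell*\rho)(-\ell e_1)-2m\alpha(\ell)
    \geq1/m-2m\alpha(\ell).
  \]
  Letting $\ell\to\infty$ shows that $c_J\geq m^{-2}$.
\end{proof}

\section{Energy estimates and long-time behaviour}
\label{sec:energy}

\subsection{Decay of solutions}

Assume (W) and let $\rho$ satisfy \eqref{eq:Trho}. We denote by
$\ap{\cdot,\cdot}$ and $\|\cdot\|$ the inner product and the norm of
$L^2(\rho\d x)$, and by $\dagger$ the adjoint in this space. Weighted
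and unweighted $L^p$ norms are equivalent by \eqref{eq:uniform}. The
function $f=u/\rho$ solves $\p_tf=Af$, where $A=\Pi-I$ and
\[
  \Pi f(x):=\irN\pi(x,y)f(y)\rho(y)\d y,\qquad
  \pi(x,y):=\frac{J_y(x-y)}{\rho(x)}\leq mH(x-y).
\]
Both marginals of the measure $\mathrm{d}\mu:=J_y(x-y)\rho(y)\d x\d y$
have density $\rho$. Hence $P_t:=e^{tA}$ and $P_t^\dagger$ are Markov
semigroups which contract every $L^p(\rho\d x)$. Moreover
$A^\dagger=L'$, and
\begin{equation}
  \label{eq:form}
  \E(f):=-\ap{Af,f}=\frac12\iint(f(x)-f(y))^2\d\mu
  \geq\frac r{2m}\iint_{|x-y|<R}(f(x)-f(y))^2\d x\d y.
\end{equation}
We separate the individuals who have not yet jumped by writing
\begin{equation}
  \label{eq:W}
  P_t=e^{-t}I+W_t,\qquad W_t=\int_0^te^{-s}P_{t-s}\Pi\d s.
\end{equation}
The operator $W_t$ has a kernel $h_t(x,y)\geq0$ with respect to
$\rho(y)\d y$, whose integral against $\rho$ in either variable is
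$1-e^{-t}$. In terms of it,
\begin{equation}
  \label{eq:representation}
  u(t,x)=e^{-t}u_0(x)+\rho(x)\irN h_t(x,y)u_0(y)\d y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decay}(i)]
  By \cite[Theorem 1.1]{CM}, for $f\in L^1\cap L^2$ the last integral
  in \eqref{eq:form} is at least
  $C(N,R)^{-1}\min\{\|f\|_1^{-4/N}\|f\|_2^{2+4/N},\|f\|_2^2\}$. So if
  $\|f\|_1+\|f\|_2\leq1$, the function $X(t)=\|P_tf\|^2$ satisfies
  $X'\leq-X^{1+2/N}/C$, and $X(t)\leq C(1+t)^{-N/2}$. Since $\Pi$ maps
  $L^1$ into $L^1\cap L^\infty$, formula \eqref{eq:W} gives
  \begin{equation}
    \label{eq:W-bounds}
    \|W_t\|_{1\to\infty}\leq C,\qquad
    \|W_t\|_{1\to2}+\|W_t\|_{2\to\infty}\leq C(1+t)^{-N/4},
  \end{equation}
  where the last norm is estimated by applying the same argument to
  $P_t^\dagger$. From $W_{2t}=W_t^2+2e^{-t}W_t$ we get
  \begin{equation}
    \label{eq:ultra}
    h_t(x,y)\leq C(1+t)^{-N/2}.
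  \end{equation}
  The result follows from \eqref{eq:representation} by interpolation.
\end{proof}

For the converse we do not assume (W). We use the environment that is
best at keeping individuals in a given region.

\begin{proof}[Proof of Theorem \ref{thm:decay}(ii)]
  The environments form a separable metric space. By copying larger
  and larger pieces of the members of a dense sequence into disjoint
  balls, we obtain an environment whose translates are dense. We apply
  the uniform boundedness principle in this environment, and then
  Lemma \ref{lem:stability}. This yields, with one constant for all
  environments,
  \begin{equation}
    \label{eq:uniform-decay}
    \|u(t)\|_\infty\leq C(1+t)^{-N/2}(\|u_0\|_1+\|u_0\|_\infty).
  \end{equation}

  Fix $J_1,J_2\in\F$, with operators $\Lambda_i$ and symbols $\psi_i$,
  and a probability density $\phi\in C_c(\R^N)$. For $\lambda\in(0,1)$
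  the equation
  \[
    (1+\lambda)V=\phi+\max_{i=1,2}\irN J_i(z)V(\cdot+z)\d z
  \]
  has a bounded continuous solution $V\geq0$, by the contraction
  principle. It satisfies
  \[
    \nu_i:=\lambda V-\Lambda_i'V\geq\phi,\qquad i=1,2.
  \]
  In the environment which selects a maximising kernel at each point
  we have $\lambda V-L'V=\phi$. Let $u$ solve \eqref{eq:main} in this
  environment, with $u_0$ the uniform probability density on
  $B(x_0,1)$. Since
  $\ddt(e^{-\lambda t}\int uV)=-e^{-\lambda t}\int u\phi$, estimate
  \eqref{eq:uniform-decay} gives
  \[
    \irN u(1/\lambda)\,V=\int_0^\infty e^{-\lambda t}
    \irN u(t+1/\lambda)\,\phi\d x\d t\leq C\lambda^{N/2-1}.
  \]
  The jumps have mean zero, so $\int|x-x_0|^2u(t)\leq1+Ct$. Half of
  the mass of $u(1/\lambda)$ therefore lies in
  $B(x_0,C_1\lambda^{-1/2})$ for some constant $C_1$, and this ball
  contains a point $x_1$ with $V(x_1)\leq C\lambda^{N/2-1}$.

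  On the other hand,
  $V(x_1)=\sum_{n\geq0}(1+\lambda)^{-n-1}\int J_i^{*n}(z)\nu_i(x_1+z)\d z$.
  By the local central limit theorem for bounded densities
  \cite[Theorem 19.1]{BR}, $n^{N/2}J_i^{*n}(\sqrt n\,\cdot)$ converges
  uniformly to a Gaussian. Thus $J_i^{*n}(z)\geq n^{-N/2}/C$ for
  $|z|\leq(C_1+1)\sqrt n$ and $n$ large. Keeping only the terms with
  $1/\lambda\leq n\leq2/\lambda$, we conclude that
  \begin{equation}
    \label{eq:nu}
    \sup_{x_0}\int_{B(x_0,\lambda^{-1/2})}\nu_i\leq C
    \qquad\text{for small $\lambda$.}
  \end{equation}
  Along a sequence $\lambda\to0$ the $\nu_i$ converge vaguely to
  finite measures $\mu_i\geq\phi$. For $\chi\in C_c(\R^N)$ we have
  $\int\nu_1(\lambda-\Lambda_2)\chi=\int\nu_2(\lambda-\Lambda_1)\chi$,
  because convolutions commute. The functions $\Lambda_i\chi$ are
  continuous and their suprema over the unit cubes are summable, so
  \eqref{eq:nu} allows us to pass to the limit. We find
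  $\Lambda_2'\mu_1=\Lambda_1'\mu_2$, that is,
  $\overline{\psi_2}\,\hat\mu_1=\overline{\psi_1}\,\hat\mu_2$. As
  $\psi_i(\xi)=\frac12\Sigma_{J_i}\xi\cdot\xi+o(|\xi|^2)$, it follows
  that $\hat\mu_1(0)\Sigma_{J_2}=\hat\mu_2(0)\Sigma_{J_1}$, where
  $\hat\mu_i(0)\geq1$.
\end{proof}

\subsection{The asymptotic profile}

In this subsection we work under the assumptions of Theorem
\ref{thm:profile}. The operator $A_0:=\rho^{-1}\Delta_*$, with domain
$W^{2,2}(\R^N)$, is self-adjoint and nonpositive in
$L^2(\rho\d x)$. Let $Q_t:=e^{tA_0}$, so that $w(t)=\rho
Q_t(u_0/\rho)$. We recall from \cite{PE,SC} that $Q_t$ has a symmetric
kernel $q_t$ with respect to $\rho(y)\d y$, that $Q_t1=1$, and that
\begin{gather}
  \label{eq:gauss}
  C^{-1}t^{-N/2}e^{-C|x-y|^2/t}\leq q_t(x,y)\leq Ct^{-N/2}e^{-|x-y|^2/(Ct)},\\
  \label{eq:holder}
  |q_t(x,y)-q_{t'}(x',y')|\leq Ct^{-\frac{N+\theta}2}
  \big(|x-x'|+|y-y'|+|t-t'|^{1/2}\big)^\theta
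\end{gather}
for $t/2\leq t'\leq t$. Here $C$ and $\theta\in(0,1)$ depend only on
$N$, $m$ and $\Sigma_*$.

\begin{lemma}
  \label{lem:L2}
  For all $t>0$ we have $\|P_t-Q_t\|_{2\to2}\leq C\omega(t^{-1/2})$.
\end{lemma}

\begin{proof}
  \textbf{Step 1: comparison of the generators.} By \eqref{eq:Trho},
  \[
    T(\rho f)=f+Ef,\qquad
    Ef(x):=\irN k_{J_y}(x-y)\rho(y)\big(f(y)-f(x)\big)\d y.
  \]
  Write $\Lambda_*=\Delta_*S$, where $S\colon L^2\to W^{2,2}$ is the
  Fourier multiplier with symbol
  $s(\xi)=2\psi_*(\xi)/(\Sigma_*\xi\cdot\xi)$. Then \eqref{eq:factor}
  becomes
  \begin{equation}
    \label{eq:generators}
    Af=A_0(f+Gf),\qquad G:=S-I+SE,
  \end{equation}
  and $I+G$ is bounded from $L^2$ to $W^{2,2}$. We have
  \begin{align*}
    \|Ef\|_2&\leq m\irN\kappa(z)\|f(\cdot-z)-f\|_2\d z,\\
    |s(\xi)-1|&\leq C\irN J_*(z)|z|^2\min\{1,|z||\xi|\}\d z,
  \end{align*}
  the latter by Taylor's formula. For all $\delta>0$,
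  \[
    \tfrac12|e^{iz\cdot\xi}-1|\leq\min\{1,|z||\xi|\}\leq
    \min\{1,\delta(1+|z|)\}\big(1+\delta^{-1}\min\{1,|\xi|\}\big).
  \]
  Also, $\int\min\{1,|\xi|^2\}|\hat f|^2\leq C\E(f)$ by
  \eqref{eq:form} and Plancherel's theorem. Together these give
  \begin{equation}
    \label{eq:G}
    \|Gf\|\leq C\omega(\delta)\big(\|f\|+\delta^{-1}\E(f)^{1/2}\big).
  \end{equation}

  \textbf{Step 2: an estimate on average in time.} Let
  $Z_t:=P_t-Q_t$ and $f\in W^{2,2}$, and define
  $Y(t):=\int_0^t(Z_\tau f+GP_\tau f)\d\tau$. This is a $C^1$ function
  with values in $W^{2,2}$, and $Z_tf=A_0Y(t)$ by
  \eqref{eq:generators}. Hence
  \[
    \int_0^t\ap{Z_\tau f,Z_\tau f+GP_\tau f}\d\tau
    =\int_0^t\ap{A_0Y,Y'}\d\tau=\tfrac12\ap{A_0Y(t),Y(t)}\leq0,
  \]
  so $\int_0^t\|Z_\tau f\|^2\d\tau\leq\int_0^t\|GP_\tau f\|^2\d\tau$.
  We use \eqref{eq:G} with $\delta=t^{-1/2}$, and the energy
  inequality $\int_0^\infty\E(P_\tau f)\d\tau\leq\frac12\|f\|^2$, to
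  get
  \begin{equation}
    \label{eq:time-average}
    \frac1t\int_0^t\|Z_\tau f\|\d\tau\leq C\omega(t^{-1/2})\|f\|.
  \end{equation}
  By density this holds for all $f\in L^2$.

  \textbf{Step 3: an estimate at a fixed time.} For
  $t/2\leq\tau\leq t$ we have $Z_t=P_{t-\tau}Z_\tau+Z_{t-\tau}Q_\tau$
  and $Q_\tau f=Q_{t/2}f+\int_{t/2}^\tau A_0Q_\sigma f\d\sigma$. Thus
  \[
    \|Z_tf\|\leq\|Z_\tau f\|+\|Z_{t-\tau}Q_{t/2}f\|
    +\int_{t/2}^t\|Z_{t-\tau}A_0Q_\sigma f\|\d\sigma.
  \]
  Average over $\tau\in[t/2,t]$, apply \eqref{eq:time-average} to each
  term, and use the spectral bound
  $\|A_0Q_\sigma f\|\leq\|f\|/\sigma$.
\end{proof}

To pass to pointwise estimates we need to know that $h_t$ is
concentrated near the diagonal in each variable. One of the two bounds
concerns the time-reversed process, whose jumps need not have mean
zero. For it we adapt Nash's argument.

\begin{lemma}
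  \label{lem:moment}
  For $t\geq1$,
  \[
    \irN|x-y|\,h_t(x,y)\rho(x)\d x\leq C\sqrt t,\qquad
    \irN|x-y|\,h_t(x,y)\rho(y)\d y\leq C\sqrt t.
  \]
\end{lemma}

\begin{proof}
  The probability density $\rho P_t\pi(\cdot,y)$ is the solution of
  \eqref{eq:main} with datum $J_y(\cdot-y)$. Its second moment about
  $y$ is at most $C(1+t)$, so the first bound follows from
  \eqref{eq:W}. For the second one, fix $x_0$ and put
  \[
    v(t):=P_t^\dagger\pi(x_0,\cdot),\qquad\varphi(y):=1+|y-x_0|,
    \qquad X(t):=\irN\varphi\,v(t)\,\rho.
  \]
  By \eqref{eq:W} it suffices to show that $X(t)\leq C\sqrt{1+t}$. We
  have $\int v\rho=1$ and $v(0)\leq mH(x_0-\cdot)$, and
  $\|v(t)\|_\infty\leq C(1+t)^{-N/2}$ by \eqref{eq:ultra}. The
  operator $L'$ is bounded on $L^1(\varphi\d y)$, uniformly in $x_0$,
  so $X$ is $C^1$ and $X\leq C$ on $[0,2]$.

  Since both marginals of $\mu$ have density $\rho$,
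  \[
    X'=-\iint\big(\varphi(x)-\varphi(y)\big)\big(v(x)-v(y)\big)\d\mu
    -\irN v\,(L'\varphi)\,\rho.
  \]
  Now $L'\varphi\geq0$, because $\varphi$ is convex and the $J_y$ have
  mean zero. Moreover
  $\iint|x-y|^2(v(x)+v(y))\d\mu\leq C\int|z|^2H$. The Cauchy--Schwarz
  inequality gives
  \begin{equation}
    \label{eq:X}
    X'\leq C\,\mathcal I^{1/2},\qquad
    \mathcal I:=\iint\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2\d\mu.
  \end{equation}

  The entropy $\Ent(t):=-\int v\log v\,\rho$ is finite, since $v$ is
  bounded and has a first moment. We claim that
  $\int_t^{2t}\mathcal I\leq\Ent(2t)-\Ent(t)$. Indeed, for
  $\Phi(a)=(a+\eps)\log(a+\eps)-\eps\log\eps$,
  \begin{align*}
    -\ddt\irN\Phi(v)\rho
    &=\iint\Big[\Phi(v(x))-\Phi(v(y))
      -\Phi'(v(y))\big(v(x)-v(y)\big)\Big]\d\mu\\
    &\geq\iint\big(\sqrt{v(x)+\eps}-\sqrt{v(y)+\eps}\big)^2\d\mu,
  \end{align*}
  as $a\log(a/b)-a+b\geq(\sqrt a-\sqrt b)^2$. We integrate in time and
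  let $\eps\to0$, using dominated convergence on the left and Fatou's
  lemma on the right.

  The $L^\infty$ bound on $v$ gives $\Ent(t)\geq\frac N2\log t-C$,
  while Jensen's inequality gives
  $\Ent\leq1+\log\int e^{-\varphi/X}\rho\leq N\log X+C$. Integrating
  \eqref{eq:X} we obtain, for $t\geq1$,
  \[
    X(2t)-X(t)\leq C\sqrt t\,\Big(N\log\frac{X(2t)}{\sqrt t}+C\Big)^{1/2}
    \leq\frac1{10}X(2t)+C\sqrt t.
  \]
  So $X(2t)\leq\frac{10}9X(t)+C\sqrt t$. Since $\frac{10}9<\sqrt2$,
  iteration gives $X(t)\leq C\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
  Estimate \eqref{eq:L2} is Lemma \ref{lem:L2}. To prove
  \eqref{eq:LLT}, let $1\leq s\leq t/4$. Expanding
  $P_t=P_sP_{t-2s}P_s$ with \eqref{eq:W},
  \[
    W_t=W_sQ_{t-2s}W_s+W_s(P_{t-2s}-Q_{t-2s})W_s
    +2e^{-s}P_{t-2s}W_s+e^{-2s}W_{t-2s}.
  \]
  By \eqref{eq:W-bounds} and Lemma \ref{lem:L2}, the kernels of the
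  last three terms are bounded by
  $Cs^{-N/2}\omega(t^{-1/2})+Ce^{-s}$. The first term has kernel
  \[
    \iint h_s(x,x')\,q_{t-2s}(x',y')\,h_s(y',y)\,\rho(x')\rho(y')\d x'\d y'.
  \]
  By \eqref{eq:holder} and Lemma \ref{lem:moment}, this differs from
  $(1-e^{-s})^2q_t(x,y)$ by at most
  $Ct^{-N/2}(s/t)^{\theta/2}$. Taking $s=\sigma t$ we conclude that
  \[
    t^{N/2}\|h_t-q_t\|_\infty\leq C\big(\sigma^{\theta/2}
    +\sigma^{-N/2}\omega(t^{-1/2})+t^{N/2}e^{-\sigma t}\big).
  \]
  Letting $t\to\infty$ and then $\sigma\to0$ proves \eqref{eq:LLT}.

  For \eqref{eq:profile} we may assume by linearity that $u_0$ is a
  probability density. Put $U_t:=\rho\,q_t(\cdot,0)$ and
  $F_t:=U_t-u(t)+e^{-t}u_0$. From \eqref{eq:LLT}, \eqref{eq:gauss},
  \eqref{eq:holder} and dominated convergence,
  $t^{N/2}\|F_t\|_\infty\to0$. Also $\int F_t=e^{-t}$ and
  $F_t\leq U_t$, so for any $a>0$
  \[
    \|F_t\|_1\leq2\irN(F_t)_+\leq Ca^Nt^{N/2}\|F_t\|_\infty
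    +2\int_{|x|>a\sqrt t}U_t.
  \]
  By \eqref{eq:gauss} it follows that $\|F_t\|_1\to0$. Interpolation
  completes the proof.
\end{proof}

\section{Some applications}
\label{sec:applications}

To verify (W) we compare the operators $\Lambda_J$ one dyadic scale at
a time. Given $\gamma>0$ and a symmetric matrix $D$ with eigenvalues
in $\{2,4\}$, set
\[
  \Lambda_J^{(j)}\Theta(x):=2^{\gamma j}\irN J(z)
  \big(\Theta(x-D^{-j}z)-\Theta(x)\big)\d z,\qquad j\geq0.
\]
The symbol of this operator is $-2^{\gamma j}\psi_J(D^{-j}\xi)$.

\begin{lemma}
  \label{lem:dyadic}
  Suppose that there are numbers $c_J$, bounded between two positive
  constants, and a function $\sigma$, smooth and without zeros on
  $\R^N\setminus\{0\}$, such that for every Schwartz function $\Theta$
  \begin{enumerate}[\rm(A)]
  \item $\Lambda_*^{(j)}\Theta$ converges in $L^1$ to the function
    with Fourier transform $-\sigma\hat\Theta$;
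  \item
    $\sum_j\big\|\sup_J|\Lambda_J^{(j)}\Theta-c_J\Lambda_*^{(j)}\Theta|\big\|_1<\infty$.
  \end{enumerate}
  Then {\rm(W)} holds, with these numbers $c_J$.
\end{lemma}

\begin{proof}
  Take a cutoff $\chi$ and define $\Theta$ by
  $\hat\Theta(\xi)=\hat\chi(\xi)-\hat\chi(D\xi)$. The support of
  $\hat\Theta$ is compact and avoids $0$, so there is a Schwartz
  function $\Psi$ with $\hat\Psi=1/\sigma$ on it. By (A),
  \[
    E_j:=\big(2^{\gamma j}\psi_*(D^{-j}\cdot)-\sigma\big)\hat\Psi
    \longrightarrow0\quad\text{in $\W$.}
  \]
  Choose $n$ such that $\|E_j\|_\W\leq1/2$ for $j\geq n$. For these
  $j$ the functions $\hat\Psi/(1+E_j)$ are bounded in $\W$, and
  \[
    \hat\Theta(\xi)\Big(\frac{\psi_J}{\psi_*}(D^{-j}\xi)-c_J\Big)
    =-\frac{\hat\Psi(\xi)}{1+E_j(\xi)}\,
    \big(\Lambda_J^{(j)}\Theta-c_J\Lambda_*^{(j)}\Theta\big)^{\wedge}(\xi).
  \]
  By (B), the left hand side is the Fourier transform of a function
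  with integral zero and with modulus at most $f_j$, where $f_j$ does
  not depend on $J$ and $\sum_j\|f_j\|_1<\infty$. These properties
  survive the substitution $\xi\to D^j\xi$. Since
  $\sum_{j\geq n}\hat\Theta(D^j\xi)=\hat\chi(D^n\xi)$ for $\xi\neq0$,
  we can sum over $j$ and apply Lemma \ref{lem:local} with the cutoff
  whose transform is $\hat\chi(D^n\xi)$.
\end{proof}

\subsection{General kernels with finite variance}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
  For any kernel with finite second moment,
  \[
    \psi_J(t\xi)=it\,b_J\cdot\xi+\tfrac12t^2\,\Sigma_J\xi\cdot\xi+o(t^2)
    \qquad\text{as $t\to0$.}
  \]
  Condition (W) implies $\psi_J(t\xi)=(c_J+o(1))\psi_*(t\xi)$.
  Comparing the terms of order $t$, and then those of order $t^2$ when
  $\xi\cdot b_*=0$, gives \eqref{eq:moments}.

  Conversely, assume \eqref{eq:moments}. The matrix $\Sigma_*$ is
  positive definite and the moments $b_J,\Sigma_J$ are bounded, so the
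  $c_J$ are bounded. Take $\gamma=2$, and let $D$ be multiplication by
  $2$ on $b_*^\perp$ and by $4$ on $\R b_*$. With $\xi'$ the
  orthogonal projection of $\xi$ on $b_*^\perp$, put
  \[
    \sigma(\xi):=i\,b_*\cdot\xi+\tfrac12\Sigma_*\xi'\cdot\xi',
  \]
  which vanishes only at $0$. The remainder
  \[
    \mathcal R(x,z):=\Theta(x-z)-\Theta(x)+z\cdot\nabla\Theta(x)
    -\tfrac12\nabla^2\Theta(x)z\cdot z
  \]
  satisfies $\|\mathcal R(\cdot,z)\|_1\leq C\min\{|z|^2,|z|^3\}$, and
  \begin{multline}
    \label{eq:taylor}
    \Lambda_J^{(j)}\Theta=-4^jD^{-j}b_J\cdot\nabla\Theta
    +\tfrac12\,4^j\operatorname{tr}\big(D^{-j}\Sigma_JD^{-j}\nabla^2\Theta\big)\\
    +4^j\irN J(z)\mathcal R(\cdot,D^{-j}z)\d z.
  \end{multline}
  By \eqref{eq:moments}, the sum of the first two terms differs from
  the function with transform $-c_J\sigma\hat\Theta$ by at most
  $C2^{-j}|\nabla^2\Theta|$. The supremum over $J$ of the modulus of
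  the last term has $L^1$ norm at most
  $C\int H(z)|z|^2\min\{1,2^{-j}|z|\}\d z$. This is summable in $j$,
  because $\sum_j\min\{1,2^{-j}|z|\}\leq C\log(2+|z|)$. Hence (A) and
  (B) hold.
\end{proof}

\subsection{The dispersal equation in any dimension}

\begin{proof}[Proof of Theorem \ref{thm:dispersal}]
  Let $\F$ consist of the kernels $J^s:=s^{-N}J(\cdot/s)$ for
  $1/M\leq s\leq M$, with $J_*=J$. It satisfies Hypothesis \ref{hyp}
  with majorant $M^NH(\cdot/M)$, and \eqref{eq:dispersal} corresponds
  to the environment $J_y=J^{g(y)}$.

  \smallskip
  \textbf{Case (a).} We use Lemma \ref{lem:dyadic} with $\gamma=2$,
  $D=2I$ and $c_{J^s}=s^2$. Property (A), with
  $\sigma(\xi)=\frac12\Sigma_J\xi\cdot\xi$, follows from
  \eqref{eq:taylor} by dominated convergence. Since $J$ has mean zero,
  \begin{gather*}
    \Lambda_{J^s}^{(j)}\Theta-s^2\Lambda_J^{(j)}\Theta
    =4^j\irN J(z)\,G_s(\cdot,2^{-j}z)\d z,\\
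    G_s(x,z):=\Theta(x-sz)-\Theta(x)-s^2\big(\Theta(x-z)-\Theta(x)\big)
    +(s-s^2)\,z\cdot\nabla\Theta(x).
  \end{gather*}
  From
  $|\Theta(x-sz)-\Theta(x)|\leq|z|\int_0^M|\nabla\Theta(x-\tau z)|\d\tau$
  we see that $\sup_s|G_s(\cdot,z)|$ has $L^1$ norm at most $C|z|$. We
  also have
  \[
    |G_s(x,z)|=|\mathcal R(x,sz)-s^2\mathcal R(x,z)|
    \leq C|z|^3\int_0^M|\nabla^3\Theta(x-\tau z)|\d\tau,
  \]
  so the same norm is at most $C|z|^3$. Property (B) now follows from
  \[
    \sum_{j\geq0}4^j\min\{2^{-j}|z|,8^{-j}|z|^3\}\leq C|z|^2.
  \]

  \textbf{Case (b).} We may assume that $\gamma+\delta<2$. Take $D=2I$
  and $c_{J^s}=s^\gamma$. For all $z\neq0$ and all $s$ in our range,
  $|J^s(z)-s^\gamma a|z|^{-N-\gamma}|\leq C|z|^{-N-\gamma-\delta}$. The
  second difference
  $\delta_z^2\Theta:=\frac12\Theta(\cdot+z)+\frac12\Theta(\cdot-z)-\Theta$
  has $L^1$ norm at most $C\min\{1,|z|^2\}$. Since $J$ is even,
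  \[
    \Big|\Lambda_{J^s}^{(j)}\Theta
    -s^\gamma a\irN\frac{\delta_z^2\Theta}{|z|^{N+\gamma}}\d z\Big|
    \leq C2^{-\delta j}\irN\frac{|\delta_z^2\Theta|}{|z|^{N+\gamma+\delta}}\d z,
  \]
  and the last integral belongs to $L^1$. This gives (A) and (B), with
  $\sigma$ a positive multiple of $|\xi|^\gamma$.

  \smallskip
  \textbf{Case (c).} Put $F(x):=\int_x^\infty J$ for $x>0$ and
  $F(x):=-\int_{-\infty}^xJ$ for $x<0$. Then $F\in L^1$,
  $\hat F(0)=b_J\neq0$ and $\psi_J(\xi)=i\xi\hat F(\xi)$. Hence
  $\psi_{J^s}/\psi_J=\widehat{F(\cdot/s)}/\hat F$, and
  $|F(\cdot/s)|\leq|F(\cdot/M)|$. By Wiener's lemma
  $\hat\chi/\hat F\in\W$ for a suitable cutoff $\chi$. Lemma
  \ref{lem:local} gives (W), with $c_{J^s}=s$.

  \smallskip
  \textbf{Cases (d) and (e).} It is enough to show that (W) fails.
  Indeed, take a sequence of smooth functions with values in $[1/M,M]$
  which is dense, for local convergence in measure, among all
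  measurable ones. Gluing larger and larger pieces of them in disjoint
  balls gives a smooth $g$ with the same bounds. Its environment is
  rich, since $s\mapsto J^s$ is continuous in $L^1$, and the proof of
  Theorem \ref{thm:criterion}(ii) applies to it.

  In case (d), (W) would imply \eqref{eq:moments}, as only finite
  second moments were used for that implication. The first identity in
  \eqref{eq:moments} gives $c_{J^s}=s$. Since $N\geq2$, the second
  gives $c_{J^s}=s^2$. These are incompatible for $s\neq1$.

  For (e), define $J$ as the mixture of Gaussians with
  \[
    \hat J(\xi)=\sum_{n\geq1}a_ne^{-R_n^2|\xi|^2},\qquad
    R_n:=2^{n^2},\quad a_n:=a_0\,n!\,R_n^{-2},
  \]
  where $a_0$ is chosen so that $\hat J(0)=1$. This kernel is smooth
  and radially decreasing, and $\sum a_nR_n^\gamma<\infty$ for every
  $\gamma<2$. As $\sum_{i<n}a_iR_i^2=o(a_nR_n^2)$ and
  $\sum_{i>n}a_i=o(a_n)$, we have
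  $\psi_J(\xi/R_n)/a_n\to1-e^{-|\xi|^2}$. Consequently
  \[
    \frac{\psi_{J^s}(\xi/R_n)}{\psi_J(\xi/R_n)}\longrightarrow
    \frac{1-e^{-s^2|\xi|^2}}{1-e^{-|\xi|^2}},
  \]
  which depends on $\xi$ if $s\neq1$. So $\psi_{J^s}/\psi_J$ has no
  limit at $0$, and \eqref{W1} fails.
\end{proof}

\begin{remark}
  \label{rem:rate}
  In case (a), Theorem \ref{thm:profile} applies with $c=g^2$ as soon
  as $\int|z|^2H<\infty$. If $J$ is even and compactly supported, as
  in \cite{CCEM}, then $\omega(\delta)\leq C\delta$. Indeed,
  $\psi_J(s\xi)-s^2\psi_J(\xi)$ is smooth and vanishes to fourth order
  at $0$. So the derivatives of order $n$ of
  $\hat\chi\,(\psi_{J^s}/\psi_J-s^2)$ are $O(|\xi|^{2-n})$, uniformly
  in $s$, and its inverse Fourier transform is
  $O((1+|z|)^{-N-2})$. The measure $\nu$ in \eqref{eq:kappa} has a
  finite first moment, by Wiener's lemma in the weighted algebra
  $L^1((1+|z|)\d z)$ \cite{RS}. Taking $H$ with compact support we
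  obtain $\int|z|\kappa<\infty$, which proves the claim.
\end{remark}

\subsection{Gaussian profiles and random environments}

\begin{proof}[Proof of Corollary \ref{cor:gaussian}]
  The functions $q^\ell_t(x):=\ell^Nq_{\ell^2t}(\ell x,0)$ satisfy
  \[
    \irN\rho(\ell x)\,q_t^\ell(x)\,\phi(x)\d x
    =\phi(0)+\int_0^t\irN q_s^\ell\,\Delta_*\phi\d x\d s
  \]
  for all Schwartz functions $\phi$. By \eqref{eq:gauss} and
  \eqref{eq:holder}, any sequence $\ell\to\infty$ has a subsequence
  along which $q_t^\ell$ converges in $L^1\cap L^\infty$, for every
  $t>0$, to some $q_t^\infty$. The limit satisfies the same identity
  with $\bar\rho$ in place of $\rho(\ell x)$. Taking Fourier
  transforms gives $\bar\rho\,q_t^\infty=\Gamma_{t/\bar\rho}$. Hence
  $q_1^\ell\to\bar\rho^{-1}\Gamma_{1/\bar\rho}$ in every $L^p$, and
  the choice $\ell=\sqrt t$ proves the first claim.

  By uniqueness, the map which assigns to each environment its
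  normalised equilibrium commutes with translations. It is also
  continuous for the weak-$*$ topology. Indeed, along a convergent
  sequence of environments the functions $c$ converge locally in
  measure, so the bound
  $\|\eta_\ell*(c\rho)-1\|_\infty\leq m\alpha(\ell)$ passes to any
  weak-$*$ limit point of the equilibria. By Lemma
  \ref{lem:stability} that limit point is the normalised equilibrium
  of the limiting environment. In a stationary ergodic environment
  $\rho$ is therefore a bounded stationary ergodic field. The ergodic
  theorem, applied to its local averages, shows that
  $\rho(\ell\,\cdot)$ almost surely converges weakly-$*$ to
  $\bar\rho=\mathbb E\int_{[0,1)^N}\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKPS} Alfaro, M., Giletti, T., Kim, Y.-J., Peltier, G., and
  Seo, H. On the modelling of spatially heterogeneous nonlocal
  diffusion: deciding factors and preferential position of
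  individuals. arXiv:2104.00904, 2021.

\bibitem{Bauman} Bauman, P. Positive solutions of elliptic equations
  in nondivergence form and their adjoints. \emph{Ark. Mat.},
  22:153--173, 1984.

\bibitem{BR} Bhattacharya, R.~N. and Ranga Rao, R. \emph{Normal
    Approximation and Asymptotic Expansions}. Wiley, 1976.

\bibitem{CM} Ca\~nizo, J.~A. and Molino, A. Improved energy methods
  for nonlocal diffusion problems. \emph{Discrete Contin. Dyn. Syst.},
  38:1405--1425, 2018.

\bibitem{CCR} Chasseigne, E., Chaves, M., and Rossi, J.~D. Asymptotic
  behavior for nonlocal diffusion equations. \emph{J. Math. Pures
    Appl.}, 86:271--291, 2006.

\bibitem{CD} Choquet, G. and Deny, J. Sur l'\'equation de convolution
  $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.

\bibitem{CCEM} Cort\'azar, C., Coville, J., Elgueta, M., and
  Mart\'inez, S. A nonlocal inhomogeneous dispersal process.
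  \emph{J. Differential Equations}, 241:332--358, 2007.

\bibitem{CEGM15} Cort\'azar, C., Elgueta, M., Garc\'ia-Meli\'an, J.,
  and Mart\'inez, S. Finite mass solutions for a nonlocal
  inhomogeneous dispersal equation. \emph{Discrete Contin. Dyn.
    Syst.}, 35:1409--1419, 2015.

\bibitem{CEGM16} Cort\'azar, C., Elgueta, M., Garc\'ia-Meli\'an, J.,
  and Mart\'inez, S. An inhomogeneous nonlocal diffusion problem with
  unbounded steps. \emph{J. Evol. Equ.}, 16:209--232, 2016.

\bibitem{Coville} Coville, J. Harnack type inequality for positive
  solution of some integral equation. \emph{Ann. Mat. Pura Appl.},
  191:503--528, 2012. arXiv:1302.1677.

\bibitem{LM} de Leeuw, K. and Mirkil, H. A priori estimates for
  differential operators in $L_\infty$ norm. \emph{Illinois J. Math.},
  8:112--124, 1964.

\bibitem{DG} Deuschel, J.-D. and Guo, X. Quenched local central limit
  theorem for random walks in a time-dependent balanced random
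  environment. arXiv:1710.05508, 2017.

\bibitem{Escauriaza} Escauriaza, L. Bounds for the fundamental
  solution of elliptic and parabolic equations in nondivergence form.
  \emph{Comm. Partial Differential Equations}, 25:821--845, 2000.

\bibitem{GS} Gilbarg, D. and Serrin, J. On isolated singularities of
  solutions of second order elliptic differential equations.
  \emph{J. Analyse Math.}, 4:309--340, 1955/56.

\bibitem{GT} Guo, X. and Tran, H.~V. Stochastic integrability of
  heat-kernel bounds for random walks in a balanced random
  environment. arXiv:2209.14293, 2022.

\bibitem{GPZ} Gurel-Gurevich, O., Peres, Y., and Zeitouni, O.
  Localization for controlled random walks and martingales.
  \emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{IR} Ignat, L.~I. and Rossi, J.~D. Decay estimates for
  nonlocal problems via energy methods. \emph{J. Math. Pures Appl.},
  92:163--187, 2009.

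\bibitem{Mustapha} Mustapha, S. Gaussian estimates for spatially
  inhomogeneous random walks on $\Z^d$. \emph{Ann. Probab.},
  34:264--283, 2006.

\bibitem{Nash} Nash, J. Continuity of solutions of parabolic and
  elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Ornstein} Ornstein, D. A non-inequality for differential
  operators in the $L_1$ norm. \emph{Arch. Rational Mech. Anal.},
  11:40--49, 1962.

\bibitem{PZ} Piatnitski, A. and Zhizhina, E. Homogenization of biased
  convolution type operators. \emph{Asymptot. Anal.}, 115:241--262,
  2019.

\bibitem{PS} Pierre, M. and Schmitt, D. Blowup in reaction-diffusion
  systems with dissipation of mass. \emph{SIAM J. Math. Anal.},
  28:259--269, 1997.

\bibitem{PE} Porper, F.~O. and Eidel'man, S.~D. Two-sided estimates of
  fundamental solutions of second-order parabolic equations, and some
  applications. \emph{Russian Math. Surveys}, 39(3):119--178, 1984.

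\bibitem{RS} Reiter, H. and Stegeman, J.~D. \emph{Classical Harmonic
    Analysis and Locally Compact Groups}. Second edition, Oxford
  University Press, 2000.

\bibitem{SC} Saloff-Coste, L. Uniformly elliptic operators on
  Riemannian manifolds. \emph{J. Differential Geom.}, 36:417--450,
  1992.

\end{thebibliography}

\end{document}
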